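\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\db}{\bar\partial}

\begin{document}
\title{\Large\bf The Arveson-Douglas estimate for Hilbert modules over the polynomial ring in infinitely many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we carry the Arveson-Douglas theorem over to the Drury-Arveson module $H^2$ in infinitely many variables, and find the degree at which it breaks down. Suppose that a submodule of $H^2\otimes\C^N$ has finitely many homogeneous generators, whose entries are polynomials in linear and quadratic forms of $H^2$. We prove that the square of its defect operator is $O(1/n)$ in degree $n$. The same estimate is false for a submodule generated by two cubic forms, and the constant in the finite-variable theorem has no bound of Stillman type. Moreover, we prove that the commutators tend to zero with the degree for all smooth complete intersections. The main tool is an $L^2$ division theorem whose constant does not depend on the number of variables.
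\end{abstract}

\noindent{\bf Key Words:} Drury-Arveson module, infinitely many variables, Arveson-Douglas conjecture, defect operator, $L^2$ division

\section{Introduction}

Denote by $H^2$ the Hilbert space of holomorphic functions on the unit ball of $\ell^2$ whose reproducing kernel is $(1-\langle z,\lambda\rangle)^{-1}$. The shifts $M_i=M_{z_i}$ make $H^2\otimes\C^N$ a Hilbert module over $\C[z_1,z_2,\dots]$, and the functions of $z_1,\dots,z_d$ form the usual Drury-Arveson space $H^2_d$. Let $H_n\subset H^2$ be the space of forms of degree $n$, and let $E_n$ be the projection onto $H_n\otimes\C^N$. A form may involve all the variables. We write $[f_1,\dots,f_l]$ for the closed submodule generated by $f_1,\dots,f_l$, and call it a \emph{finitely generated graded} submodule when the $f_j$ are homogeneous. The defect operator of a submodule $\M$ is given by
$$
\Delta_\M^2=P_\M-\sum_i M_iP_\M M_i^* .
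$$

Seeking an index theorem behind his Gauss-Bonnet-Chern formula \cite{Ar1}, Arveson \cite{Ar2} asked whether graded quotients of $H_d^2\otimes\C^N$ are essentially normal. Douglas \cite{Do} proposed a sharper form. After many partial results, including \cite{GW,Sh,EE,DTY}, the conjecture was recently proved by Bruce and Dor-On \cite{BD} and by Ding, Fang and Tang \cite{DFT}. Both papers establish, for every graded submodule of $H_d^2\otimes\C^N$, that
\begin{equation}\label{comm}
\|[P_\M,M_i]E_n\|\le \frac{C}{\sqrt{n+1}},\qquad n\ge0 .
\end{equation}
The Schatten class assertions then follow by counting dimensions. For finite $d$, \eqref{comm} is equivalent to
\begin{equation}\label{AD}
\|\Delta_\M^2E_n\|\le \frac{C}{n+1},\qquad n\ge 0,
\end{equation}
which we call the \emph{Arveson-Douglas estimate}. In infinitely many variables \eqref{AD} still implies \eqref{comm}.

Wang, Zhang and Zhu \cite{WZZ1} developed the Gauss-Bonnet-Chern formula in $H^2$, and showed that a nonzero proper submodule of $H^2$ never has finite defect rank. In \cite{WZZ2} they showed that its defect operator is never compact, and that essential normality fails. However, $H_n$ has infinite dimension for $n\ge1$, so compactness is not the natural requirement here. Its substitute in Viselter's theory of subproduct systems \cite{Vi} is the condition $\|TE_n\|\to0$. Thus Arveson's question takes the following form.

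\begin{Problem}\label{prob}
Which finitely generated graded submodules of $H^2\otimes\C^N$ satisfy the Arveson-Douglas estimate? Which of them satisfy at least
\begin{equation}\label{qual}
\lim_{n\to\infty}\|[P_\M,M_i]E_n\|=0\,?
\end{equation}
\end{Problem}

Finite generation cannot be omitted, since \eqref{qual} fails for $i=1$ and the submodule generated by all $z_1^nz_{n+1}$, $n\geq 1$. We measure the complexity of a submodule as follows.

\begin{defn}
A finitely generated graded submodule has \emph{type at most $D$} if it has finitely many homogeneous generators whose entries lie in the unital algebra generated by $H_1,\dots,H_D$.
\end{defn}

The type puts no restriction on the degrees of the generators, or on singularities, nilpotents and embedded components. Up to a unitary change of coordinates, type at most $1$ means generated by polynomials in finitely many variables. Our main result is the following.

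\begin{thm}\label{A}
Every submodule of $H^2\otimes\C^N$ of type at most $2$ satisfies the Arveson-Douglas estimate.
\end{thm}

The number $2$ is the best possible.

\begin{thm}\label{B}
\begin{itemize}
\item[(1)] There is $p\in H_3$ such that $\M=[z_1^3,p]$ satisfies $\sup_n n\|\Delta_\M^2E_n\|=\infty$.
\item[(2)] There are $p,p_1,p_2\in H_3$ such that $\M=[z_1^3,\,p,\,z_2p_1+z_3p_2]$ satisfies
$$\sup_n\sqrt n\,\|[P_\M,M_2]E_n\|=\infty.$$
\item[(3)] The best constant in \eqref{AD} for $[z_1^3,q]\subset H_d^2$ is unbounded as $d$ and the quadratic form $q$ vary.
\end{itemize}
\end{thm}

\begin{rem}
\begin{itemize}
\item[(1)] Consequently, each of \eqref{comm} and \eqref{AD} holds for all submodules of type at most $D$ if and only if $D\le2$. The example $[z_1]$ shows that the rates are sharp.
\item[(2)] The case of type $1$ is the theorem of \cite{BD,DFT}, which we do not assume.
\item[(3)] By the solution of Stillman's conjecture \cite{AH}, the projective dimension and the regularity of a homogeneous ideal are bounded in terms of the number and degrees of its generators alone. Theorem \ref{B}(3) says that the Arveson-Douglas constant is not.
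\end{itemize}
\end{rem}

For arbitrary type we obtain \eqref{qual} under a geometric condition. Let the entries of the homogeneous generators $f_1,\dots,f_l$ of $\M$ be polynomials in linearly independent forms $g_1,\dots,g_s$ of positive degrees. Set
\begin{align*}
Z(\M)&=\{\zeta\in\ell^2: f_1(\zeta),\dots,f_l(\zeta)\text{ do not span }\C^N\},\\
\Sigma&=\{\zeta\in Z(\M): dg_1(\zeta),\dots,dg_s(\zeta)\text{ are linearly dependent}\}.
\end{align*}

\begin{thm}\label{C}
If $z_i$ vanishes on $\Sigma$, then \eqref{qual} holds for this $i$. In particular, it holds for every $i$ when $\M=[g_1,\dots,g_s]$ is a smooth complete intersection, that is, when $dg_1,\dots,dg_s$ are independent at each nonzero common zero of the $g_j$.
\end{thm}

The compressions $S_i$ of $M_i$ to $\M^\perp$ satisfy
$$
[S_i^*,S_j]=P_{\M^\perp}[M_i^*,M_j]P_{\M^\perp}-[P_\M,M_i]^*[P_\M,M_j].
$$
Hence $\|[S_i^*,S_j]E_n\|$ is $O(1/n)$ in type at most $2$, and tends to zero for smooth complete intersections. For $N=1$, this makes Viselter's Cuntz-Pimsner algebra of the quotient commutative. We do not decide whether \eqref{qual} holds for \emph{every} finitely generated graded submodule.

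The outline of the proof of Theorem \ref{A} follows \cite{DFT}. One uses compactness of a Quot scheme, puts variable metrics on a resolution, glues local divisions by solving $\db$-equations, and differentiates the division formula as in \cite{Sh,Es}. The local division and the partition of unity in that argument have constants that depend on the dimension. We instead divide along slices of fixed dimension which move with the point, using Douady's privileged neighborhoods \cite{Dou}. We glue with a continuous Gaussian partition of unity, whose derivative is controlled by Bessel's inequality. The use of H\"ormander's estimate as a dimension-free tool is classical \cite{Ra}, and the reduction to quadrics of high rank is in the spirit of \cite{AH}.

Section 2 sets up the resolution and its metrics. Section 3 contains the division theorem. Theorems \ref{A}, \ref{C} and \ref{B} are proved in Sections 4, 5 and 6, respectively. Two lemmas are deferred to the Appendix.

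\section{Fock norms, resolutions and metrics}

Give $H_n\otimes\C^N$ the Fock inner product $\langle\cdot,\cdot\rangle_F=n!\langle\cdot,\cdot\rangle$, keeping different degrees orthogonal. For a polynomial on $\C^d$,
$$
\|f\|_F^2=\sum_\alpha\frac{|\partial^\alpha f(0)|^2}{\alpha!}=\int_{\C^d}|f|^2d\gamma,\qquad d\gamma=\pi^{-d}e^{-|x|^2}dx .
$$
The Fock adjoint of $z_i$ is $\partial_i$. Let $\M$ be graded and $n\ge1$. Since $[P_\M,M_i]=P_\M M_iP_{\M^\perp}$, and $\langle\Delta_\M^2f,f\rangle=\sum_i\|P_{\M^\perp}M_i^*f\|^2$ for $f\in E_n\M$, we have
\begin{equation}\label{dual}
\begin{aligned}
\sqrt n\,\|[P_\M,M_i]E_{n-1}\|&=\sup|\langle\partial_if,u\rangle_F|,\\
\big(n\|\Delta_\M^2E_n\|\big)^{1/2}&=\sup\Big|\sum_i\langle\partial_if,u_i\rangle_F\Big|.
\end{aligned}
\end{equation}
Here $f\in E_n\M$ and $u,u_i\in E_{n-1}\M^\perp$, only finitely many $u_i$ are nonzero, and $\|f\|_F$, $\|u\|_F$, $\sum\|u_i\|_F^2$ are at most $1$.

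Forms $p\in H_n$, $q\in H_e$ satisfy $\|pq\|\le\|p\|\|q\|$. Thus submodules are invariant under multiplication by forms. Also,
\begin{equation}\label{prod}
\|pq\|_F^2\le(n+e)^e\|p\|_F^2\|q\|_F^2,\qquad
\sum_\alpha \frac{t^{|\alpha|}}{\alpha!}\|\partial^\alpha q\|_F^2=(1+t)^e\|q\|_F^2 .
\end{equation}
In degrees at most $D$, differentiation along $z\in\ell^2$ has Fock norm at most $\sqrt D|z|$. Taylor's formula therefore gives
\begin{equation}\label{trans}
\|q(z+\cdot)-q\|_F\le \big(e^{\sqrt D|z|}-1\big)\|q\|_F,\qquad \deg q\le D .
\end{equation}

Until the end of Section 5, fix a nonzero $\M=[f_1,\dots,f_l]$ with homogeneous generators. Fix also linearly independent forms $G=(g_1,\dots,g_s)$, of degrees $1\le e_1\le\dots\le e_s\le D$, such that $f_j=F_j(G)$ with $F_j\in\C[w_1,\dots,w_s]^N$. We may take $F_j$ weighted homogeneous, with $w_i$ of weight $e_i$. Let $J$ be the module generated by the $F_j$.

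Write $f^{(d)}$ for the result of putting $z_i=0$ for $i>d$. Fix $d_0$ such that the $g_j^{(d_0)}$ are independent. When working on $\C^d$, $d\ge d_0$, we write $G$ for $G^{(d)}$. \emph{All constants below are independent of $d$.}

Let $P_j$ be the space of polynomials of degree at most $j$ on $\C^s$. For a subspace $U\subset P_m^N$, put $V_{-1}(U)=\C^N$, $V_0(U)=U$, and
$$
V_k(U)=\ker\big(\Lambda^kP_1\otimes U\to\Lambda^{k-1}P_1\otimes P_{m+1}^N\big),\qquad k\ge1,
$$
where the arrow is the Koszul map. For $w\in\C^s$ define $b_k(w):V_k(U)\to V_{k-1}(U)$ as follows: $b_0(w)v=v(w)$, and for $k\ge1$, $b_k(w)$ contracts $\Lambda^kP_1$ with evaluation at $w$. An invertible affine map $A$ of $\C^s$ acts by composition on all polynomial factors, and trivially on $V_{-1}$. It takes $V_k(U)$ onto $V_k(U\circ A)$, and
\begin{equation}\label{equiv}
b_k(w)(v\circ A)=\big(b_k(Aw)v\big)\circ A .
\end{equation}
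The next lemma collects standard algebraic geometry; see the Appendix.

\begin{lem}\label{res}
For all large $m$, the space $U_J=J\cap P_m^N$ belongs to a compact, affinely invariant subset $\mathcal X$ of a Grassmannian of $P_m^N$ with the following properties. Each $\dim V_k(U)$ is constant on $\mathcal X$, $V_{s+1}(U)=0$, and for $U\in\mathcal X$ the sequence
$$
0\to\C[w]\otimes V_s(U)\xrightarrow{b_s}\cdots\xrightarrow{b_1}\C[w]\otimes V_0(U)\xrightarrow{b_0}\C[w]^N
$$
is exact.
\end{lem}

Fix such an $m$, so large that $U_J$ contains the $F_j$ and contains $\mu\,\C^N$ for each $N\times N$ minor $\mu$ of $(F_1,\dots,F_l)$. Write $V_k=V_k(U_J)$. On functions of $x\in\C^d$, $b_k$ will mean $b_k(G(x))$.

For $a\in\C^d$ put
$$
\omega(a)=\sum_{\alpha\ne0}\frac{\partial^\alpha G(a)\,\partial^\alpha G(a)^*}{\alpha!},\qquad A_aw=G(a)+\omega(a)^{1/2}w,
$$
$$
\Phi_a(z)=A_a^{-1}G(a+z)=\omega(a)^{-1/2}\big(G(a+z)-G(a)\big).
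$$
The matrix $\omega(a)$ is the Gram matrix of the independent polynomials $g_j(a+\cdot)-g_j(a)$. So the components of $\Phi_a$ are Fock orthonormal and vanish at $0$. Fix Hilbert norms on $\Lambda^kP_1\otimes P_m^N$ invariant under the unitary group of $\C^s$, and set
$$
|v|_x=\|v\circ A_x\|,\qquad v\in V_k .
$$
On $V_{-1}$ this is the usual norm. By \eqref{equiv} at $w=0$, and by the identity $v(G(x+z))=(v\circ A_x)(\Phi_x(z))$,
\begin{equation}\label{bounded}
|b_k(G(x))v|_x\le C|v|_x\quad(v\in V_k),\qquad
\sum_{i=1}^d|\partial_i(v\circ G)(x)|^2\le C|v|_x^2\quad(v\in V_0).
\end{equation}

Euclidean balls of fixed radius have negligible Gaussian measure when $d$ is large. We replace the Euclidean distance by $\rho(a,x)$, where
$$
\rho(a,x)^2=|z'|^2+|\Phi_a'(0)z|^2+\|\Phi_a(z+\cdot)-\Phi_a\|_F^2,
$$
$z=x-a$ and $z'=(z_1,\dots,z_{d_0})$. By \eqref{trans}, there is $C_0\ge1$ with
\begin{equation}\label{lip}
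|\rho(a,x+y)-\rho(a,x)|\le C_0|y|\qquad\text{if }\rho(a,x)\le1,\ |y|\le1 .
\end{equation}
Moreover, with $T=\omega(a)^{-1/2}\omega(x)^{1/2}$ we have $T\Phi_x=\Phi_a(z+\cdot)-\Phi_a(z)$. Hence
\begin{equation}\label{T}
\|T\Phi_x-\Phi_a\|_F\le\rho(a,x),\qquad |\Phi_a(z)|\le\rho(a,x),
\end{equation}
and the singular values of $T$ lie within $\rho(a,x)$ of $1$. Since $A_a^{-1}A_xw=\Phi_a(z)+Tw$, it follows that
\begin{equation}\label{compare}
C^{-1}|v|_a\le|v|_x\le C|v|_a\qquad\text{if }\rho(a,x)\le1/2 .
\end{equation}

The following version of H\"ormander's theorem is proved in the Appendix.

\begin{lem}\label{dbar}
Let $\Omega\subset\C^d$ be pseudoconvex and $q\ge1$. If $\alpha$ is a $\db$-closed $V_k$-valued $(0,q)$-form on $\Omega$ with $\int_\Omega|\alpha|_x^2d\gamma<\infty$, then $\alpha=\db\beta$ with
$$\int_\Omega|\beta|_x^2d\gamma\le C\int_\Omega|\alpha|_x^2d\gamma,$$
where $C$ is independent of $\Omega$ and $d$.
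\end{lem}

The last lemma of this section lets $d$ tend to infinity. In it, an entire function is paired with a homogeneous vector through its Taylor component of the same degree.

\begin{lem}\label{limit}
Let $h_d:\C^d\to V_0$ be entire with $\sup_d\int|h_d|_x^2d\gamma<\infty$, and let $u\in\M^\perp$ be homogeneous. Then $\langle b_0h_d,u\rangle_F\to0$, and $\langle b_0\partial_ih_d,u\rangle_F\to0$ for each $i$.
\end{lem}
\begin{proof}
Put $\Lambda(x)=1+\sum_\alpha|\partial^\alpha G(x)|^2/\alpha!$, which is invariant under $x\mapsto e^{i\theta}x$. The top-degree part of $g_j(x+\cdot)$ is $g_j^{(d)}$, so the Gram-Schmidt process gives $\det\omega(x)\ge c>0$. Thus the coefficients of $A_x^{-1}$ are bounded by a constant times a power of $\Lambda(x)$, and $\|v\|^2\le C\Lambda(x)^K|v|_x^2$ for some integer $K$.

Let $p$ be the Taylor component of degree $n$ of a coordinate of $h_d$ in a fixed basis of $V_0$. Circle invariance gives $\int|p|^2\Lambda^{-K}d\gamma\le C$, and \eqref{prod} gives $\int|p|^2\Lambda^Kd\gamma\le C_n\|p\|_F^2$. By the Cauchy-Schwarz inequality, $\|p\|_F$ is bounded independently of $d$. The same then holds for $\partial_ip$.

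Each pairing in the statement is therefore a sum of boundedly many terms $\langle p\cdot(v\circ G)^{(d)},u\rangle_F$, where $v$ is a basis vector and $p$ has bounded norm and degree. The untruncated product $p\cdot(v\circ G)$ lies in $\M$, and $(v\circ G)^{(d)}\to v\circ G$. So each term tends to zero by \eqref{prod}.
\end{proof}

\section{A division theorem independent of the number of variables}

\begin{defn}
Let $0<\varepsilon\le1$. A point $a\in\C^d$ is \emph{$\varepsilon$-regular} if there are a linear isometry $\xi:\C^s\to\C^d$ and $t\in[\varepsilon,1]$ such that
\begin{itemize}
\item[(1)] $\varepsilon|\xi^*z|\le|z'|+|\Phi_a'(0)z|$ for all $z\in\C^d$;
\item[(2)] $|\Phi_a(\xi y)|\ge\varepsilon$ whenever $|y|=t$.
\end{itemize}
\end{defn}

The aim of this section is the following theorem.

\begin{thm}\label{div}
Let $\Omega\subset\C^d$ be pseudoconvex. Suppose that $a$ is $\varepsilon$-regular whenever $\rho(a,x)<1/4$ for some $x\in\Omega$. If $f=\sum_jp_jf_j^{(d)}$ with polynomials $p_j$ on $\C^d$, then there is a holomorphic $h:\Omega\to V_0$ with
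$$
b_0h=f,\qquad\int_\Omega|h|_x^2d\gamma\le C\|f\|_F^2 .
$$
The constant may depend on $\varepsilon$, but not on $d$, $\Omega$ or $f$.
\end{thm}

We need two lemmas. Call a holomorphic $V_k$-valued function $h$ a \emph{cycle} if $k\ge0$ and $b_kh=0$, or if $k=-1$ and $h=b_0v$ with $v$ holomorphic. Let $O^r$ be the Euclidean $r$-neighborhood of a set $O$.

\begin{lem}\label{local}
Given $\varepsilon$ and $0<r\le1/(4C_0)$, there is $r'\in(0,1/4)$ with the following property. Let $a$ be $\varepsilon$-regular, let $O\subset\{x:\rho(a,x)<r'\}$ be open, and let $h$ be a $V_{k-1}$-valued cycle on $O^r$, where $0\le k\le s+1$. For $\sigma>0$ and $c\in\C^d$, there is a holomorphic $v:O\to V_k$ with $b_kv=h$ and
$$
\int_O|v|_x^2e^{-\sigma|x-c|^2}dx\le C(\varepsilon,r,\sigma)\int_{O^r}|h|_x^2e^{-\sigma|x-c|^2}dx .
$$
If the data depend measurably on parameters, so does $v$.
\end{lem}
\begin{proof}
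\emph{Step 1: division in $s$ variables.} Consider pairs $(U,\Psi)$, where $U\in\mathcal X$ and $\Psi:\C^s\to\C^s$ is a polynomial map of degree at most $D$. Let $\mathcal K$ be the compact set of those pairs for which $\Psi(0)=0$, $\|\Psi\|_F^2\le s$, and $|\Psi|\ge\varepsilon$ on some sphere $|y|=t\in[\varepsilon,1]$.

Fix $(U_0,\Psi_0)\in\mathcal K$. The zeros of $\Psi_0$ inside that sphere form a compact analytic set, so $0$ is an isolated zero. The germ of $\Psi_0$ is thus finite, and hence flat. By Lemma \ref{res}, the maps $b_k(\Psi_0(y))$ form a free resolution of a coherent sheaf near $0$.

We now use Douady's theorem \cite[\S7]{Dou}. It says that for such a resolution, $0$ has arbitrarily small compact polycylindrical neighborhoods $K$ on which the induced sequence of Banach spaces is exact, with complemented kernels and closed complemented images. Here the spaces are $B_k=B(K)\otimes V_k(U_0)$, where $B(K)$ consists of the functions continuous on $K$ and holomorphic in its interior. Choose $K\subset\{|y|<r/4\}$. There are then bounded maps $L_k:B_{k-1}\to B_k$ with
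$$
L_kb_k+b_{k+1}L_{k+1}=I\quad\text{on }B_k,\qquad k\ge0 .
$$

For $(U,\Psi)$ near $(U_0,\Psi_0)$, not necessarily in $\mathcal K$, identify $V_k(U)$ with $V_k(U_0)$ by orthogonal projection. The differentials $\tilde b_k=b_k(\Psi(\cdot))$ are norm close to the previous ones. So $Y_k=L_k\tilde b_k+\tilde b_{k+1}L_{k+1}$ satisfies $\|Y_k^{-1}\|\le2$, and $\tilde b_kY_k=Y_{k-1}\tilde b_k$ for $k\ge1$. We claim that
\begin{equation}\label{solve}
\tilde b_kY_k^{-1}L_kh=h\qquad\text{for every cycle }h\in B_{k-1}.
\end{equation}
For $k\ge1$ the left side equals $Y_{k-1}^{-1}\tilde b_kL_kh=Y_{k-1}^{-1}Y_{k-1}h$. For $k=0$ and $h=\tilde b_0v$, use $Y_0^{-1}L_0\tilde b_0v=v-\tilde b_1Y_1^{-1}L_1v$. This proves \eqref{solve}. For fixed $U$, the operator $Y_k^{-1}L_k$ is holomorphic in $\Psi$.

Finitely many of these neighborhoods cover $\mathcal K$. There is $\theta>0$ such that the $\theta$-ball about any point of $\mathcal K$ lies in one of them, and each of the finitely many sets $K$ contains $\{|y|\le\theta\}$.

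\emph{Step 2: slices.} Let $\xi$ be the isometry attached to $a$. Then $(U_J\circ A_a,\Phi_a\circ\xi)\in\mathcal K$, and we select one of the neighborhoods containing its $\theta$-ball. Write $x\in O$ as $x=a+u+\xi y$ with $\xi^*u=0$. Condition (1) gives $|y|\le2r'/\varepsilon$. By \eqref{trans} and the definition of $\rho$, for small $r'$ we have
$$
|y|<\theta,\qquad\|\Phi_a(u+\xi\,\cdot)-\Phi_a\circ\xi\|_F<\theta .
$$
The slice $a+u+\xi K$ lies within distance $r/2$ of $x$. By \eqref{equiv}, composition with $A_a$ turns our complex on this slice into that of the pair $(U_J\circ A_a,\Phi_a(u+\xi\,\cdot))$. Apply \eqref{solve} to $h(a+u+\xi\,\cdot)$ and evaluate at $y$. This defines $v(x)$, holomorphically in $(u,y)$, with $b_kv=h$. By \eqref{lip}, $\rho(a,\cdot)\le1/2$ on $O^r$. Hence \eqref{compare} and the mean value inequality give
\begin{equation}\label{point}
|v(x)|_x^2\le C\int_{\eta\in\C^s,\ |\eta|<r}|h(x+\xi\eta)|_{x+\xi\eta}^2\,d\eta .
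\end{equation}

\emph{Step 3: the weight.} The difference $|x+\xi\eta-a|^2-|x-a|^2=|y+\eta|^2-|y|^2$ is bounded. So integration of \eqref{point} proves the estimate when $c=a$. In general, put $\lambda(x)=\sigma\langle x-a,a-c\rangle$, apply this case to $e^{-\lambda}h$, and multiply the solution by $e^\lambda$.

Finally, the triples $(a,\xi,t)$ satisfying (1) and (2) form a closed set with compact fibers. Thus $\xi$ and the neighborhood can be chosen as Borel functions of $a$, and the formula for $v$ is measurable in all parameters.
\end{proof}

Let $\Gamma_\vartheta(z)=(\pi\vartheta^2)^{-d}e^{-|z|^2/\vartheta^2}$.

\begin{lem}\label{unity}
Given $0<r<1$, there are $\vartheta>0$ and $C$, independent of $d$, and a function $\kappa(x,a)$, smooth in $x$, such that
\begin{itemize}
\item[(1)] $0\le\kappa(x,a)\le2\Gamma_\vartheta(x-a)$, $\int\kappa(x,a)\,da=1$, and $\kappa(x,a)=0$ when $\rho(a,x)^2\ge r^2/2$;
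\item[(2)] for each $x$ and each scalar function $F$,
$$
\Big|\int F(a)\,\db_x\kappa(x,a)\,da\Big|^2\le C\int_{\rho(a,x)<r}|F(a)|^2\,\Gamma_\vartheta(x-a)\,da .
$$
\end{itemize}
\end{lem}
\begin{proof}
Fix $x$, let $Z$ be a random vector with density $\Gamma_\vartheta$, $\vartheta\le1$, and put $a=x-Z$. With $T$ as in \eqref{T}, we have $\Phi_a=T\big(\Phi_x(\cdot-Z)-\Phi_x(-Z)\big)$. Therefore
$$
\rho(a,x)^2=|Z'|^2+|T\Phi_x'(-Z)Z|^2+\|T(\Phi_x(\cdot-Z)-\Phi_x)\|_F^2 ,
$$
and $\|T\|\le2$ whenever $\|\Phi_x(\cdot-Z)-\Phi_x\|_F\le1/2$. Euler's identity and \eqref{prod} give
\begin{gather*}
\mathbb E|Z'|^2=d_0\vartheta^2,\qquad \mathbb E|\Phi_x'(-Z)Z|^2\le sD^2\vartheta^2,\\
\mathbb E\|\Phi_x(\cdot-Z)-\Phi_x\|_F^2\le s\big((1+\vartheta^2)^D-1\big).
\end{gather*}
We can thus fix $\vartheta$, independently of $x$ and $d$, so that $\rho(a,x)\le r/2$ with probability at least $1/2$.

Choose a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. Put
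$$
\kappa_0(x,a)=\chi\big(\rho(a,x)^2/r^2\big)\Gamma_\vartheta(x-a),\qquad\nu(x)=\int\kappa_0(x,a)\,da\ge\tfrac12,
$$
and $\kappa=\kappa_0/\nu$. Then (1) holds. By \eqref{lip}, the cutoff factor has bounded gradient in $x$. The derivative of the Gaussian factor is
$$
\db_x\Gamma_\vartheta(x-a)=-\vartheta^{-2}\,\Gamma_\vartheta(x-a)\sum_i(x_i-a_i)\,d\bar x_i .
$$
The functions $(x_i-a_i)/\vartheta$ are orthonormal for $\Gamma_\vartheta(x-a)\,da$. Bessel's inequality therefore proves (2) for $\kappa_0$, with no dependence on $d$. Taking $F=1$ gives $|\db\nu|\le C$, and (2) follows for $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
Put $r_{-1}=1/4$. For $k=0,\dots,s+1$, apply Lemma \ref{local} with $r=r_{k-1}/(2C_0)$, and put $r_k=\min(r',r_{k-1}/2)$. Then take $\vartheta$ and $\kappa$ from Lemma \ref{unity} for the radius $r_{s+1}$.

For $\varepsilon$-regular points $a_0,\dots,a_k$, let
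$$O_{a_0\dots a_k}=\{x:\rho(a_j,x)<r_k\text{ for all }j\}.$$
We construct holomorphic functions $c^k_{a_0\dots a_k}:O_{a_0\dots a_k}\to V_k$ such that
\begin{equation}\label{cech}
b_0c^0_{a_0}=f,\qquad b_kc^k_{a_0\dots a_k}=\sum_{j=0}^k(-1)^jc^{k-1}_{a_0\dots\widehat{a_j}\dots a_k}\quad(k\ge1),
\end{equation}
and
\begin{equation}\label{cechnorm}
\int\!\!\int_{O_{a_0\dots a_k}}|c^k_{a_0\dots a_k}(x)|_x^2\prod_{j=0}^k\Gamma_\vartheta(x-a_j)\,d\gamma(x)\,da_0\cdots da_k\le C\|f\|_F^2 .
\end{equation}
Suppose that this has been done below level $k$. By \eqref{lip}, the right side of \eqref{cech} is defined on $O_{a_0\dots a_k}^{\,r}$ with $r=r_{k-1}/(2C_0)$. It is a cycle: for $k=0$ because $F_j\in V_0$, and for $k\ge1$ because the \v Cech differential has square zero. For fixed $a_j$, the weight in \eqref{cechnorm} is a constant multiple of $e^{-\sigma|x-c|^2}$, where $\sigma=1+(k+1)\vartheta^{-2}$. Lemma \ref{local} with $a=a_0$ gives $c^k$. Integrate its estimate over the $a_j$. In each term of the alternating sum, the omitted variable contributes a factor at most $1$. This proves \eqref{cechnorm}. Note that $c^{s+1}=0$.

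On $\Omega$ define the $V_k$-valued $(0,k)$-form
$$
\alpha^k(x)=\int c^k_{a_0\dots a_k}(x)\,\kappa(x,a_0)\,\db\kappa(x,a_1)\wedge\dots\wedge\db\kappa(x,a_k)\,da_0\cdots da_k .
$$
By hypothesis, only $\varepsilon$-regular points contribute. Lemma \ref{unity}(2) bounds an operator between Hilbert spaces, so it also bounds its tensor powers. Together with \eqref{cechnorm}, this gives
$$
\int_\Omega|\alpha^k|_x^2d\gamma\le C\|f\|_F^2 .
$$
Since $\int\kappa\,da=1$ and $\int\db\kappa\,da=0$, only the term $j=0$ of \eqref{cech} survives in $b_k\alpha^k$. Hence, as distributions,
$$
b_0\alpha^0=f,\qquad b_k\alpha^k=\db\alpha^{k-1}\quad(1\le k\le s+1).
$$
In particular, $\db\alpha^s=0$.

Put $\beta^s=0$. Suppose that $k\ge1$ and that $\alpha^k-b_{k+1}\beta^k$ is $\db$-closed. Use Lemma \ref{dbar} to write it as $\db\beta^{k-1}$. Then $\alpha^{k-1}-b_k\beta^{k-1}$ is $\db$-closed, because $b_kb_{k+1}=0$. After $s$ steps we reach the holomorphic function $h=\alpha^0-b_1\beta^0$, which satisfies $b_0h=f$. By \eqref{bounded} and Lemma \ref{dbar}, each step costs only a constant factor.
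\end{proof}

\section{The Arveson-Douglas estimate for submodules of type two}

Let $\M$ have type at most $2$. Among the linear combinations of the quadratic forms that occur in its generators, those of finite rank form a subspace. They are polynomials in finitely many linear forms. After choosing a complement $W$ of this subspace, we may assume that $G$ consists of independent linear forms and a basis of $W$. Every nonzero element of $W$ then has infinite rank. Since the unit sphere of $W$ is compact and rank is lower semicontinuous, we may enlarge $d_0$ so that
\begin{equation}\label{rank}
\operatorname{rank}q^{(d_0)}\ge2s\qquad\text{for all }q\in W\setminus\{0\}.
\end{equation}

\begin{lem}\label{regular}
There is $\varepsilon>0$ such that every point of every $\C^d$, $d\ge d_0$, is $\varepsilon$-regular.
\end{lem}
\begin{proof}
Otherwise there are points $a_\nu\in\C^{d_\nu}$ which are not $(1/\nu)$-regular. Write $\Phi_{a_\nu}(z)=B_\nu z+Q_\nu^{(d_\nu)}(z)$ with $Q_\nu\in W^s$. Orthonormality says that $I-B_\nu B_\nu^*$ is the Gram matrix of the components of $Q_\nu^{(d_\nu)}$. In particular, $B_\nu$ and $Q_\nu$ are bounded. Define
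$$
\eta_\nu:\C^{d_0}\oplus\C^s\to\C^{d_\nu},\qquad\eta_\nu(y',y'')=y'+B_\nu^*y'' .
$$
Along a subsequence, $Q_\nu\to Q\in W^s$ and $\Phi_{a_\nu}\circ\eta_\nu$ converges to a polynomial map $\Psi$.

We claim that $\Psi$ has finitely many zeros on some subspace $L$ of dimension $s$. Choose a basis $\lambda_1,\dots,\lambda_s$ of row vectors such that $\lambda_iQ=0$ for $i\le p$, while the remaining $b=s-p$ forms $\lambda_iQ$ are independent. For $i\le p$, the function $\lambda_i\Psi$ is linear, and $\lambda_i\Psi(0,y'')=\lambda_iy''$ because $\lambda_iB_\nu B_\nu^*\to\lambda_i$. So these $p$ functions are independent on some $p$-dimensional subspace $L_0$.

Let $L_1$ be their common kernel in $\C^{d_0}\oplus0$. By \eqref{rank}, each nontrivial combination of the forms $\lambda_iQ$, $i>p$, has rank at least $2s-2p=2b$ on $L_1$. If $b>0$, the points of $L_1$ where their gradients are dependent thus form a set of codimension at least $2b-(b-1)>b$. Hence their common zero cone in $L_1$ has codimension exactly $b$, and some $b$-dimensional subspace $L_2\subset L_1$ meets it only at $0$. If $b=0$, put $L_2=0$.

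Take $L=L_0\oplus L_2$. The zeros of $\Psi|_L$ lie in $L_2$. There the quadratic part of $\Psi$ is $Q$, which vanishes only at $0$. So the zero set is bounded, and therefore finite. The claim is proved.

In particular, $\Psi$ vanishes on no line of $L$. Since $|\Phi_{a_\nu}(z)|\le C|z|$ for $|z|\le1$, the maps $\eta_\nu|_L$ are uniformly bounded below for large $\nu$. Passing to a subsequence, write $\eta_\nu|_L=\xi_\nu T_\nu$, where $\xi_\nu:\C^s\to\C^{d_\nu}$ is an isometry and $T_\nu$ converges to an invertible map $T_\infty:L\to\C^s$. As $\eta_\nu^*z=(z',B_\nu z)$, condition (1) holds with a fixed constant. Also $\Phi_{a_\nu}\circ\xi_\nu\to\Psi\circ T_\infty^{-1}$, which has no zero on some sphere of radius $t\in(0,1]$. So condition (2) holds with a fixed constant for large $\nu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By density, it suffices in \eqref{dual} to consider $f=\sum p_jf_j\in E_n\M$ with polynomials $p_j$. By Lemma \ref{regular} and Theorem \ref{div} with $\Omega=\C^d$, we have $f^{(d)}=b_0h_d$, where $h_d$ is entire and $\int|h_d|_x^2d\gamma\le C\|f\|_F^2$. Differentiation and \eqref{bounded} give
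$$
\partial_if^{(d)}=b_0\partial_ih_d+(\partial_ib_0)h_d,\qquad\sum_{i=1}^d\|(\partial_ib_0)h_d\|_F^2\le C\|f\|_F^2 .
$$
Pair with finitely many $u_i\in E_{n-1}\M^\perp$ and let $d\to\infty$. The first terms disappear by Lemma \ref{limit}. Therefore
$$
\Big|\sum_i\langle\partial_if,u_i\rangle_F\Big|\le C\|f\|_F\Big(\sum_i\|u_i\|_F^2\Big)^{1/2},
$$
with $C$ independent of $n$. Now \eqref{dual} gives \eqref{AD}.
\end{proof}

\section{Forms of arbitrary degree and smooth complete intersections}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume $i=1$. Fix $0<\eta<1$. Take $f=\sum p_jf_j\in E_n\M$ with polynomials $p_j$, and $u\in E_{n-1}\M^\perp$, both of Fock norm at most $1$. Then $n^{-1/2}\langle\partial_1f,u\rangle_F$ is the limit, as $d\to\infty$, of
\begin{equation}\label{goal}
\int_{\C^d}\frac{\bar x_1}{\sqrt n}\,\langle f^{(d)}(x),u^{(d)}(x)\rangle\,d\gamma .
\end{equation}
By \eqref{dual}, it is enough to bound this limit by $4\eta+C_\eta n^{-1/2}$ for large $n$, uniformly in $f$ and $u$.

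Consider the polynomial maps
$$
X(\zeta)=\big(\zeta_1,G(\zeta+\cdot)\big),\qquad X_d(\zeta)=\big(\zeta_1,G^{(d)}(\zeta+\cdot)\big),
$$
where $G$ in the first formula is untruncated. They map $\ell^2$ into the Hilbert space $\mathcal H=\C\oplus(H_0\oplus\dots\oplus H_D)^s$ with the Fock norm. By \eqref{trans}, $X_d\to X$ uniformly on bounded sets. So $X$ is weak-to-norm continuous on bounded sets, and $\mathcal Y=X(\{|\zeta|\le1/\eta\})$ is compact.

Every $\zeta$ falls under one of the three cases below. In each case we choose a small open ball $B\subset\mathcal H$ centered at $X(\zeta)$, independently of $n$ and $d$. The set
$$\Omega_B=\{x\in\C^d:X_d(x/\sqrt n)\in3B\}$$
is pseudoconvex.

\emph{Case 1: $\zeta_1=0$.} Choose $B$ so that $|x_1|<\eta\sqrt n$ on $\Omega_B$.

\emph{Case 2: $dG(\zeta)$ has rank $s$.} Choose $B$ so that the linear parts of the polynomials $g_j(x/\sqrt n+\cdot)$ are uniformly independent for $x\in\Omega_B$. By homogeneity, $n^{-(e_j-1)/2}(g_j(x+\cdot)-g_j(x))$ differs from this linear part by $O(n^{-1/2})$ in Fock norm. Hence, for large $n$, all $s$ singular values of $\Phi_x'(0)$ are at least $3/4$. If $\rho(a,x)<1/4$, then \eqref{T} shows that those of $\Phi_a'(0)$ are at least $9/16-1/4>1/4$. An isometry $\xi$ onto the range of $\Phi_a'(0)^*$ then satisfies
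$$
|\xi^*z|\le4|\Phi_a'(0)z|,\qquad|\Phi_a(\xi y)|\ge|y|/4-C|y|^2\quad(|y|\le1).
$$
So $a$ is $\varepsilon$-regular for a fixed $\varepsilon$. Theorem \ref{div} gives a holomorphic $h$ with
\begin{equation}\label{locdiv}
f^{(d)}=b_0h\ \text{ on }\Omega_B,\qquad\int_{\Omega_B}|h|_x^2d\gamma\le C .
\end{equation}

\emph{Case 3: $\zeta\notin Z(\M)$.} Some $N\times N$ minor $\mu$ of $(F_1,\dots,F_l)$, of weighted degree $e$, satisfies $\mu(G(\zeta))\ne0$. Choose $B$ so that $|\mu(G(x))|\ge cn^{e/2}$ on $\Omega_B$. There the $j$-th component of $A_x$ has coefficients $O(n^{e_j/2})$, so $\mu\circ A_x$ has coefficients $O(n^{e/2})$. Hence \eqref{locdiv} holds with $h(x)=\mu\cdot f^{(d)}(x)/\mu(G(x))\in V_0$.

Cover $\mathcal Y$ by finitely many of these balls. Take smooth functions $\chi_B\ge0$ on $\mathcal H$, with bounded gradients and supported in $2B$, whose sum is at most $1$ and equals $1$ on the $\eta'$-neighborhood of $\mathcal Y$, for some $\eta'>0$. Put
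$$
\psi_B(x)=\frac{\bar x_1}{\sqrt n}\,\chi_B\big(X_d(x/\sqrt n)\big).
$$
By \eqref{trans}, the derivative of $X_d$ is bounded wherever $X_d$ is bounded. So $|\db\psi_B|\le C_\eta n^{-1/2}$.

The balls of Case 1 together contribute at most $\eta$ to \eqref{goal}. For any other ball, use Lemma \ref{dbar} on $\C^d$ to solve $\db v=h\,\db\psi_B$ with $\int|v|_x^2d\gamma\le C_\eta/n$. Then $\psi_Bh-v$ is entire, and
$$
\psi_Bf^{(d)}=b_0(\psi_Bh-v)+b_0v .
$$
By Lemma \ref{limit} and \eqref{bounded}, this ball contributes at most $C_\eta n^{-1/2}+o(1)$ as $d\to\infty$.

It remains to treat the set $\mathcal E$ where $X_d(x/\sqrt n)$ is at distance at least $\eta'$ from $\mathcal Y$. For $d\ge k$, \eqref{prod} gives
$$
\int\|(X_d-X_k)(x/\sqrt n)\|^2\,|u^{(d)}|^2d\gamma\le C\sum_j\|g_j-g_j^{(k)}\|_F^2 .
$$
Choose $k$ so that the right side is at most $(\eta\eta'/2)^2$, and so that $\|X_k-X\|<\eta'/2$ on $\{|\zeta|\le1/\eta\}$. The map $X_k$ depends only on the first $k$ coordinates, and $\int\sum_{j\le k}|x_j|^2|u^{(d)}|^2d\gamma\le n+k$. Two applications of Chebyshev's inequality give $\int_{\mathcal E}|u^{(d)}|^2d\gamma\le3\eta^2$ for $n\ge k$. Since $\|x_1f^{(d)}\|_F^2\le2n$, the set $\mathcal E$ contributes at most $3\eta$.
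\end{proof}

\section{Counterexamples of type three}

We first construct ideals in finitely many variables with large constants, and then assemble them into one submodule of $H^2$. The construction uses Green's partial elimination ideals \cite{Gr,CS}. For initial ideals of forms in infinitely many variables, see also \cite{Sn}.

For an ideal $I\subset R[x]$, let $K_i(I)\subset R$ be the ideal of coefficients of $x^i$ in the elements of $I$ of degree at most $i$ in $x$. Suppose that $I$ is generated by $x^2+\lambda x+\mu$ and by elements $a_jx+c_j$. The elements of $I$ of degree at most $1$ are then spanned over $R$ by the $a_jx+c_j$ and the $(c_j-\lambda a_j)x-\mu a_j$. Hence
\begin{equation}\label{K1}
K_1(I)\text{ is generated by all the }a_j\text{ and }c_j .
\end{equation}

In this section $m\ge2$ is arbitrary. Let $A_1,\dots,A_m$ be quadratic forms, possibly zero, in variables other than $x_1,\dots,x_{m+1}$. For $1\le j\le m+1$ put
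$$
q_j=\sum_{i=j}^m(x_i^2+x_ix_{i+1}+x_{i+1}^2),\qquad t_j=\sum_{i=j}^mx_iA_i .
$$
Let $I_j=(x_j^3,q_j,t_j,A_1,\dots,A_{j-1})$, in the ring without $x_1,\dots,x_{j-1}$.

\begin{lem}\label{engine}
For $j\le m$, elimination of $x_j$ gives $K_1(I_j)=I_{j+1}$.
\end{lem}
\begin{proof}
The form $q_j$ is monic of degree $2$ in $x_j$. Also $t_j=A_jx_j+t_{j+1}$, and
$$
x_j^3-(x_j-x_{j+1})q_j=-q_{j+1}\,x_j+\big(x_{j+1}^3+x_{j+1}q_{j+1}\big).
$$
Now apply \eqref{K1}.
\end{proof}

For $\alpha\in\mathbb N^m$, let $K_\alpha=K_{\alpha_m}(\cdots K_{\alpha_1}(I_1)\cdots)$, where $x_1,\dots,x_m$ are eliminated in turn. Then
$$
\operatorname{in}I_1=\bigoplus_\alpha x^\alpha K_\alpha
$$
is the initial ideal for the lexicographic order in $x_1,\dots,x_m$, and the sum is orthogonal. In each degree at most $n$, it is the limit in the Grassmannian of the images of $I_1$ under
\begin{equation}\label{scale}
x_j\mapsto\tau^{(n+1)^{m-j}}x_j\quad(1\le j\le m),\qquad\tau\to\infty .
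\end{equation}
The suprema \eqref{dual} in degree $n$ for these ideals therefore converge to those for $\operatorname{in}I_1$. By Lemma \ref{engine},
\begin{equation}\label{last}
K_{(1,\dots,1)}=(x_{m+1}^3,A_1,\dots,A_m).
\end{equation}

\begin{lem}\label{finite}
For each $m\ge 2$ there are quadratic forms $q,q',q'',\tilde q$ in finitely many variables with the following properties.
\begin{itemize}
\item[(1)] For the ideal $(x_1^3,q)$, the second supremum in \eqref{dual} exceeds $\sqrt{m-1}/2$ in some degree.
\item[(2)] For the ideal $(x_1^3,\tilde q,y_1q'+y_2q'')$, the first supremum in \eqref{dual}, taken for the variable $y_1$, exceeds $\sqrt m/2$ in some degree.
\end{itemize}
\end{lem}
\begin{proof}
The scaling \eqref{scale} preserves the shape of both ideals. So it suffices to obtain the bounds for $\operatorname{in}I_1$.

(1) Take all $A_i=0$. By \eqref{last}, $f=x_1\cdots x_mx_{m+1}^3\in\operatorname{in}I_1$. Let $j<m$. Putting $x_j=0$ shows that $K_0(I_j)\subset(x_{j+1}^2+q_{j+1})$. Nonzero elements of this principal ideal have degree at least $2$ in $x_{j+1}$, so $K_1(K_0(I_j))=0$. Thus $K_\alpha=0$ when $\alpha_j=0$ and the other entries of $\alpha$ are $1$. Consequently $\partial f/\partial x_j\perp\operatorname{in}I_1$. These $m-1$ derivatives have the same Fock norm as $f$, so the supremum is at least $\sqrt{m-1}$.

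(2) Take new variables $y_1,y_2,v_1,\dots,v_m$, put $v_{m+1}=0$, and let $A_i=y_1v_i-\lambda y_2v_{i+1}$ with $\lambda>0$. Then $t_1=y_1q'+y_2q''$ for quadratic forms $q',q''$. The ideal \eqref{last} contains $f=y_1^mv_1$. It is orthogonal to
$$
u=\sum_{k=1}^m\lambda^{1-k}\frac{y_1^{m-k}y_2^{k-1}v_k}{(m-k)!\,(k-1)!},
$$
because $A_i(\partial)u=0$ for all $i$ and $u$ does not involve $x_{m+1}$. As $\lambda\to\infty$,
$$
\frac{\langle\partial f/\partial y_1,u\rangle_F}{\|f\|_F\|u\|_F}\to\sqrt m .
$$
Fix a large $\lambda$, and use $x_1\cdots x_mf$ and $x_1\cdots x_mu$ in \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Part (3) follows from Lemma \ref{finite}(1).

For (2), denote the ideal of Lemma \ref{finite}(2) by
$$\mathfrak a_m=(z_1^3,\tilde q_m,z_2q_m'+z_3q_m''),$$
where $x_1,y_1,y_2$ have been renamed $z_1,z_2,z_3$. Place the other variables of the different $\mathfrak a_m$ in disjoint blocks of coordinates, and reserve one further coordinate $\sigma_m$ for each $m$. Choose $\epsilon_m>0$ so small that
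$$
p=\sum_m\epsilon_m\sigma_m\tilde q_m,\qquad p_1=\sum_m\epsilon_m\sigma_mq_m',\qquad p_2=\sum_m\epsilon_m\sigma_mq_m''
$$
converge in $H_3$. Let $\M=[z_1^3,p,z_2p_1+z_3p_2]$.

Fix $m$. Take homogeneous $f\in\mathfrak a_m$ and $u\perp\mathfrak a_m$, in the variables of $\mathfrak a_m$ and of Fock norm $1$, with $|\langle\partial_2f,u\rangle_F|>\sqrt m/2$. Setting all coordinates to zero except these variables and $\sigma_m$ is an orthogonal projection. It maps $\M$ into the closure of $\mathfrak a_m[\sigma_m]$. Hence $\sigma_m^Lu\in\M^\perp$ for every $L\ge1$.

Write $f=h_0z_1^3+h_1\tilde q_m+h_2(z_2q_m'+z_3q_m'')$ with homogeneous polynomials $h_j$ in the variables of $\mathfrak a_m$. Put
$$
\varphi_L=\sigma_m^Lh_0z_1^3+\epsilon_m^{-1}\sigma_m^{L-1}\big(h_1p+h_2(z_2p_1+z_3p_2)\big)\in\M .
$$
Then $\varphi_L=\sigma_m^Lf+\sigma_m^{L-1}g$, where the form $g$ depends on neither $L$ nor $\sigma_m$. Therefore
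$$
\frac{|\langle\partial_2\varphi_L,\sigma_m^Lu\rangle_F|}{\|\varphi_L\|_F\|\sigma_m^Lu\|_F}
=\frac{|\langle\partial_2f,u\rangle_F|}{(1+\|g\|_F^2/L)^{1/2}} .
$$
This exceeds $\sqrt m/2$ for large $L$. Since $m$ is arbitrary, \eqref{dual} gives (2).

For (1), make the same construction with the ideals of Lemma \ref{finite}(1) and with $p_1=p_2=0$. Replace $u$ by the family $(u_i)$ from the second supremum in \eqref{dual}. The displayed identity then holds with $\sum_i\langle\partial_i\varphi_L,\sigma_m^Lu_i\rangle_F$ and $\sum_i\langle\partial_if,u_i\rangle_F$ in the numerators, and $(\sum_i\|\sigma_m^Lu_i\|_F^2)^{1/2}$ in the denominator.
\end{proof}

These examples rule out the rate in the Arveson-Douglas estimate, but not convergence to zero. The following part of Problem \ref{prob} remains open.

\begin{Problem}
Does \eqref{qual} hold for every finitely generated graded submodule of $H^2\otimes\C^N$, with no assumption on $\Sigma$?
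\end{Problem}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{res}]
Let $S=\C[w_0,\dots,w_s]$, and identify $S_j$ with $P_j$ by putting $w_0=1$. The homogenization of $J$ defines a subsheaf $\mathcal J\subset\mathcal O_{\mathbb P^s}^N$, with $H^0(\mathcal J(m))=U_J$ for large $m$.

We use the theorems of Mumford and Grothendieck; see \cite{Ni}. For large $m$, every coherent subsheaf $\mathcal J'\subset\mathcal O^N_{\mathbb P^s}$ with the same Hilbert polynomial as $\mathcal J$ is $m$-regular. Moreover, the spaces $U=H^0(\mathcal J'(m))$ form a closed subset $\mathcal X$ of a Grassmannian. This set is invariant under $GL_{s+1}$, and hence under affine maps.

By regularity, the module $\bigoplus_{j\ge m}H^0(\mathcal J'(j))$ has a linear minimal free resolution \cite{EG}, with terms $T_k\otimes S(-m-k)$. Its Hilbert function is the same for all $\mathcal J'$, and determines $\dim T_k$. As a submodule of $S^N$ it has positive depth, so $T_{s+1}=0$.

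Exactness gives $T_0=U$, $T_1=V_1(U)$, and
$$T_k=\ker(S_1\otimes T_{k-1}\to S_2\otimes T_{k-2}),\qquad k\ge2.$$
By induction, $T_k$ consists of the tensors in $S_1^{\otimes(k-1)}\otimes V_1(U)$ which are alternating in all $k$ factors $S_1$. This space is $V_k(U)$, and the differential is contraction, up to a nonzero scalar. Putting $w_0=1$ preserves exactness of graded complexes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dbar}]
For $R\ge1$ put
$$\omega_R(x)=\sum_{\alpha\ne0}\frac{R^{2|\alpha|}}{\alpha!}\,\partial^\alpha G(x)\,\partial^\alpha G(x)^*,$$
and define $|v|_{x,R}$ using $\omega_R$ in place of $\omega$. Since $\omega\le\omega_R\le R^{2D}\omega$, the two norms are equivalent, uniformly in $x$ and $d$. So it suffices to treat $|\cdot|_{x,R}$ for one $R$ independent of $d$.

Fix $x_0$, and put $\tilde G=\omega_R(x_0)^{-1/2}(G-G(x_0))$ and $\tilde\omega=\omega_R(x_0)^{-1/2}\omega_R\,\omega_R(x_0)^{-1/2}$. Let $A$ be the affine map $w\mapsto G(x_0)+\omega_R(x_0)^{1/2}w$. By unitary invariance, $|v|_{x,R}$ is the norm of $v\circ A$ composed with $w\mapsto\tilde G(x)+\tilde\omega(x)^{1/2}w$. At $x_0$ we have $\tilde G=0$, $\tilde\omega=I$, and
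$$
\sum_{i,\alpha}\frac{R^{2|\alpha|}}{\alpha!}|\partial_i\partial^\alpha\tilde G|^2
=R^{-2}\sum_{\alpha\ne0}|\alpha|\frac{R^{2|\alpha|}}{\alpha!}|\partial^\alpha\tilde G|^2\le\frac{sD}{R^2}.
$$
So the entries of $\tilde G$ and $\tilde\omega$ have gradients of length at most $C/R$ at $x_0$, with $C$ independent of $R$.

Let $H(x)$ be the Gram matrix of $|\cdot|_{x,R}$ in a fixed basis of $V_k$. Let $H=Y^*Y$ be its Cholesky factorization, and let $\partial$ run over the $2d$ real coordinate derivatives. We have shown that $\sum_\partial\|(Y^*)^{-1}(\partial H)Y^{-1}\|^2\le C/R^2$. The matrix $(\partial Y)Y^{-1}$ is triangular with real diagonal, and its sum with its adjoint is $(Y^*)^{-1}(\partial H)Y^{-1}$. Hence $\sum_\partial\|(\partial Y)Y^{-1}\|^2\le C/R^2$.

Multiplication by $Y$ identifies our space of forms with the ordinary $L^2(\Omega,\gamma)$ space. It transforms $\db$ into $\mathcal D=\db-\Theta$, where $\Theta=(\db Y)Y^{-1}\wedge{}$. Since $\dim V_k$ is fixed, $\|\Theta\|\le C/R$. Choose $R$ so that $\|\Theta\|\le1/4$.

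On a pseudoconvex domain with weight $e^{-|x|^2}$, H\"ormander's theorem \cite{Ho} gives
$$\|\alpha\|^2\le\|\db\alpha\|^2+\|\db^*\alpha\|^2$$
for $(0,q)$-forms, $q\ge1$, in the domains of both operators. The operators $\mathcal D$ and $\mathcal D^*$ have the same domains as $\db$ and $\db^*$. Therefore $\|\alpha\|^2\le4(\|\mathcal D\alpha\|^2+\|\mathcal D^*\alpha\|^2)$. Since $\mathcal D^2=0$, the usual Hahn-Banach argument shows that every $\mathcal D$-closed $\alpha$ equals $\mathcal D\beta$ with $\|\beta\|\le2\|\alpha\|$.
\end{proof}

\end{document}
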